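\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\Delta}
\newcommand{\grad}{\nabla}
\newcommand{\bd}{\partial}
\newcommand{\cc}{\mathfrak c}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\m}{m_{\operatorname{ADM}}}
\newcommand{\euc}{g_{\operatorname{euc}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Mass and Conformal Capacity via Two Harmonic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a conformally flat, asymptotically flat metric on $\R^3\setminus\Omega$ with non-negative scalar curvature and connected minimal boundary. We give a short proof of the theorem of Mazurowski and Yao that the ADM mass is at least twice the conformal capacity of $\Omega$, with equality only for Schwarzschild. In place of a monotonicity formula for the 3-Laplacian, the proof uses the ratio of two Euclidean harmonic functions. The volumetric Penrose inequality and its stability are recovered as a corollary.
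\end{abstract}

\maketitle

\section{Introduction}

An asymptotically flat 3-manifold with non-negative scalar curvature and minimal boundary describes the region outside a black hole at a moment of time symmetry. Its ADM mass is expected to control the size of the black hole. When the manifold is conformal to the complement of a domain $\Omega\subset\R^3$, one measure of this size is the conformal capacity $\cc(\Omega)$, a three dimensional analog of logarithmic capacity which is recalled in Definition \ref{def-cap}. In this paper we give a simpler proof of the following theorem.

\begin{theorem}[Mazurowski and Yao \cite{MY}]
\label{main}
Suppose that $\Omega\subset\R^3$ is a bounded domain whose boundary $\Sigma$ is smooth and connected. Let $g=f^4\euc$ be an asymptotically flat metric on $M=\R^3\setminus\Omega$, where $f$ is smooth and positive and tends to $1$ at infinity. If $g$ has non-negative scalar curvature and $\Sigma$ is $g$-minimal, then
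\[
\m\ge 2\cc(\Omega),
\]
with equality exactly when $(M,g)$ is Schwarzschild.
\end{theorem}

The theorem is stated in \cite{MY} for $\Omega$ diffeomorphic to a ball, but the genus of $\Sigma$ plays no role below. Our argument also bounds the Newtonian capacity $\cp(\Omega)$, normalized so that the capacity of a ball is its radius. Together with the quantitative isocapacitary inequality \cite{DMM}, this recovers the volumetric Penrose inequality and the stability theorem of \cite{MY}. Let $\alpha(\Omega)$ be the Fraenkel asymmetry, that is, the infimum of $\vol(\Omega\mathbin{\triangle}E)/\vol(\Omega)$ over balls $E$ with $\vol(E)=\vol(\Omega)$.

\begin{corollary}
\label{vpi}
There is a universal constant $c_0>0$ such that, under the hypotheses of Theorem \ref{main},
\[
\m\ge 2\cp(\Omega)\ge 2\left(1+c_0\,\alpha(\Omega)^2\right)\left(\frac{3}{4\pi}\vol(\Omega)\right)^{1/3}.
\]
Moreover, $\m=2(\frac{3}{4\pi}\vol(\Omega))^{1/3}$ exactly when $(M,g)$ is Schwarzschild.
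\end{corollary}

\subsection{Background and Discussion}

The positive mass theorem \cite{SY} has several sharp refinements for manifolds with minimal boundary. Under suitable hypotheses, the mass controls the area of the boundary \cite{Bray,HI}, its harmonic capacity \cite{Bray}, and its $p$-capacity for $1<p<3$ \cite{Xiao}. For conformally flat manifolds of any dimension, Schwartz \cite{Schwartz} bounded the Euclidean volume of a mean convex $\Omega$ in terms of the mass. Freire and Schwartz \cite{FS} obtained the sharp constant, by way of $\m\ge2\cp(\Omega)$, under further conditions on the boundary values of $f$.

Mazurowski and Yao \cite{MY} removed these conditions in dimension three by proving Theorem \ref{main}. Theirs is the only earlier proof we know. It rests on a monotonicity formula along the level sets of the 3-harmonic function that defines $\cc(\Omega)$. In general this function is only $C^{1,\alpha}$, so Sard's theorem is not available. Following \cite{AMMO}, they solve a family of regularized quasilinear equations, prove an approximate monotonicity formula for each by cutting off near the critical points, and pass to the limit. The mass is then extracted from the large level sets with the help of the Willmore inequality.

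Our starting point is that an upper bound for a capacity requires only a good competitor, so the level sets of the 3-harmonic function need not be studied at all. We build a smooth competitor from two Dirichlet problems for the Euclidean Laplacian. No equation has to be regularized, the differential inequality that arises is linear with constant coefficients, and the behavior at infinity is read off from spherical harmonics.

Several ingredients come from earlier work. The level set identity (\ref{stern}) and the smoothing of the gradient norm used to integrate it are due to Stern \cite{Stern}. The metric $\bar g$ below is the cylindrical ansatz of Agostiniani and Mazzieri \cite{AM}, applied to an auxiliary scalar flat metric $\tilde g=(A+B)^4\euc$. After a change of variables, the bound (\ref{key}) follows from a monotonicity formula of Oronzio \cite{Oronzio} for the capacitary potential of $\tilde g$. Closely related estimates are due to Miao \cite{Miao} and, earlier, to Munteanu and Wang \cite{MW}. The inequality $a\ge0$ below is Bray's mass-capacity inequality for $\tilde g$, which is also obtained from level sets in \cite{Miao,Oronzio}. Proposition \ref{mass} is akin to an integration by parts in \cite{FS}. We prove everything we need from these sources. What is new here is that the linear estimate (\ref{key}) already controls the conformal capacity, together with its short derivation from the geometric mean of $A$ and $B$.

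\subsection{Structure of Paper and Outline of Proof}

Write $r=\vert x\vert$. The Schwarzschild conformal factor $1+\frac{m}{2r}$ is a sum of two harmonic functions which agree on the horizon. To imitate this, let
\[
A=1+\frac ar+O(r^{-2}),\qquad B=\frac br+O(r^{-2})
\]
be the Euclidean harmonic functions on $M$ which equal $f/2$ on $\Sigma$. The inequality in Theorem \ref{main} follows from the three inequalities
\begin{equation}
\label{three}
\m\ge2(a+b),\qquad a\ge0,\qquad b\ge\cc(\Omega).
\end{equation}
The first is Green's identity. The other two come from a single estimate for $u=\log(A/B)$, namely
\begin{equation}
\label{key}
I(t):=\int_{\{u=t\}}\vert\grad u\vert^2\,d\sigma\le4\pi.
\end{equation}
Letting $t\to\infty$ in (\ref{key}) gives $a\ge0$, and integrating (\ref{key}) in $t$ gives $b\ge\cc(\Omega)$.

To prove (\ref{key}), we use the metric $\bar g=(AB)^2\euc$. In this metric $u$ is harmonic, the scalar curvature is exactly $2\vert du\vert_{\bar g}^2$, and $\Sigma$ has non-positive mean curvature. Stern's identity then gives $I''\ge I-4\pi$ and $I'(0)\ge0$ in the weak sense. Since $I$ is bounded, it cannot exceed $4\pi$.

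Section \ref{prelim} introduces these objects and relates them to the mass and the conformal capacity. Section \ref{level} proves (\ref{key}), and Section \ref{asymptotic} expands $I$ at infinity. Theorem \ref{main} and Corollary \ref{vpi} are deduced in Section \ref{results}.

\section{Preliminaries}
\label{prelim}

Here we fix the definitions and carry out the elementary part of the argument. Outside of Section \ref{level}, all quantities are Euclidean unless another metric is indicated. The unit normal $\nu$ to $\Sigma$ points into $M$, and $S_\rho=\{r=\rho\}$.

\subsection{Conformal Capacity}

We use the same definition as \cite{MY}. By \cite[Section 2]{CC} and \cite[Theorem 1.1 and Remarks 1.4--1.5]{KV}, the equation $\div(\vert\grad v\vert\grad v)=0$ has exactly one weak solution $v\in C(M)\cap W^{1,3}_{\operatorname{loc}}(M)$ with $v=0$ on $\Sigma$ and $v/\log r\to1$ at infinity, and there is a constant $\cc>0$ for which
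\begin{equation}
\label{v-exp}
v=\log(r/\cc)+o(1),\qquad \grad v=r^{-1}\bd_r+o(r^{-1}).
\end{equation}

\begin{defn}
\label{def-cap}
The conformal capacity $\cc(\Omega)$ is the constant $\cc$ in (\ref{v-exp}).
\end{defn}

For a ball of radius $\rho$ about the origin, $v=\log(r/\rho)$ and so $\cc=\rho$. The function $v$ enters our proof only through the following form of Dirichlet's principle.

\begin{prop}
\label{competitor}
Let $u$ be a smooth function on $M$ with $u=0$ on $\Sigma$ and $u=\log(r/b)+o(1)$ at infinity, where $b>0$. If $\int_{\{u<T\}}\vert\grad u\vert^3\,dx\le4\pi T$ for every $T>0$, then $\cc(\Omega)\le b$.
\end{prop}

\begin{proof}
Suppose $\phi\in W^{1,3}_{\operatorname{loc}}(M)$ vanishes on $\Sigma$ and equals a constant $T$ near infinity. Test the equation for $v$ with $\phi$ times a radial cut-off which falls linearly from $1$ to $0$ on $\rho\le r\le2\rho$. By (\ref{v-exp}), this gives
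\[
\int_M\vert\grad v\vert\grad v\cdot\grad\phi\,dx=\lim_{\rho\to\infty}\frac T\rho\int_{\{\rho<r<2\rho\}}\vert\grad v\vert\,v_r\,dx=4\pi T.
\]
The choice $\phi=\min(v,T)$ shows that $\int_{\{v<T\}}\vert\grad v\vert^3\,dx=4\pi T$ for every $T>0$.

If $\cc(\Omega)>b$, then there is a $\delta>0$ such that $v<u-\delta$ outside a compact set. Hence $\{u<T\}\subset\{v<T-\delta\}$ for large $T$. The choice $\phi=\min(u,T)$ and H\"older's inequality now give
\[
4\pi T\le\int_{\{u<T\}}\vert\grad v\vert^2\vert\grad u\vert\,dx\le\big(4\pi(T-\delta)\big)^{2/3}(4\pi T)^{1/3},
\]
which is impossible.
\end{proof}

\subsection{Conformally Flat, Asymptotically Flat Manifolds}

For a metric $\varphi^4\euc$, the scalar curvature, the mean curvature of $\Sigma$, and the Laplacian are respectively
\begin{equation}
\label{conformal}
-8\varphi^{-5}\lap\varphi,\qquad \varphi^{-2}\left(H+4\frac{\varphi_\nu}{\varphi}\right),\qquad \varphi^{-6}\div(\varphi^2\grad\,\cdot\,).
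\end{equation}
From now on $(M,g)$ is as in Theorem \ref{main}. The curvature hypotheses then say that
\[
\lap f\le0\ \text{ in } M,\qquad H+4f_\nu/f=0\ \text{ on }\Sigma.
\]
From asymptotic flatness we need only $f-1=O(r^{-\tau})$ and $\grad f=O(r^{-1-\tau})$ for some $\tau>\frac12$. The ADM integrand $\sum_{i,j}(g_{ij,i}-g_{ii,j})x^j/r$ equals $-8f^3f_r$, and therefore
\[
\m=-\frac1{2\pi}\lim_{\rho\to\infty}\int_{S_\rho}f_r\,d\sigma.
\]

\begin{defn}
Let $A$ and $B$ be the harmonic functions on $M$ with $A=B=f/2$ on $\Sigma$ and with $A\to1$ and $B\to0$ at infinity.
\end{defn}

Both functions are smooth up to $\Sigma$. The maximum principle gives $A>B>0$ and $A+B\le f$ in the interior of $M$, and the Hopf lemma gives $(A-B)_\nu>0$ on $\Sigma$. Expanding in spherical harmonics, we have
\begin{equation}
\label{AB-exp}
A=1+\frac ar+O(r^{-2}),\qquad B=\frac br+\frac{p\cdot x}{r^3}+O(r^{-3})
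\end{equation}
for some $a,b\in\R$ and $p\in\R^3$, and these expansions may be differentiated. Here $b>0$, because outside a large ball $B$ lies above a positive multiple of $1/r$ by the maximum principle.

\begin{prop}
\label{mass}
We have $\m\ge2(a+b)$, and equality implies that $f$ is harmonic.
\end{prop}

\begin{proof}
The functions $P=A-B$ and $Q=f-A-B$ vanish on $\Sigma$. By Green's identity and the decay of $f$,
\[
\int_{M\cap\{r<\rho\}}P\lap f\,dx=\int_{S_\rho}(PQ_r-QP_r)\,d\sigma=\int_{S_\rho}f_r\,d\sigma+4\pi(a+b)+o(1).
\]
Thus $\m=2(a+b)-\frac1{2\pi}\int_MP\lap f\,dx$, where $P>0$ and $\lap f\le0$ in the interior of $M$.
\end{proof}

\subsection{The Cylindrical Metric and the Function $I$}

Define
\[
u=\log\frac AB,\qquad \bar g=(AB)^2\euc,\qquad w=\vert du\vert_{\bar g}=\frac{\vert\grad u\vert}{AB}.
\]
By (\ref{AB-exp}), we have $u=\log(r/b)+o(1)$ and $w\to1/b$ at infinity. In particular, $u\colon M\to[0,\infty)$ is proper and $w$ is bounded. Write $\Sigma_t=\{u=t\}$. Then $\Sigma_0=\Sigma$ is a regular level set, and so is almost every $\Sigma_t$ by Sard's theorem.

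\begin{prop}
\label{cylinder}
In the metric $\bar g$, the function $u$ is harmonic, the scalar curvature is $2w^2$, and the mean curvature of $\Sigma$ with respect to $\nu$ is non-positive.
\end{prop}

\begin{proof}
We apply (\ref{conformal}) with $\varphi=\sqrt{AB}$. The vector field $\varphi^2\grad u=B\grad A-A\grad B$ is divergence free, which is the first claim. The second follows from
\[
\frac{\lap\varphi}{\varphi}=-\frac14\left\vert\frac{\grad A}A-\frac{\grad B}B\right\vert^2=-\frac14\vert\grad u\vert^2.
\]
Finally, $2\varphi\le A+B\le f$ with equality on $\Sigma$. Hence $H+4\varphi_\nu/\varphi\le H+4f_\nu/f=0$ there.
\end{proof}

\begin{defn}
For a regular value $t\ge0$ of $u$, set
\[
I(t)=\int_{\Sigma_t}\vert\grad u\vert^2\,d\sigma=\int_{\Sigma_t}w^2\,d\sigma_{\bar g}.
\]
\end{defn}

The divergence free field $AB\grad u=B\grad A-A\grad B$ has flux $4\pi b$ at infinity. Therefore
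\begin{equation}
\label{flux}
I(t)=\int_{\Sigma_t}w\cdot AB\vert\grad u\vert\,d\sigma,\qquad\text{where}\quad\int_{\Sigma_t}AB\vert\grad u\vert\,d\sigma=4\pi b.
\end{equation}
Since $w$ is bounded, so is $I$.

\subsection{The Model Case}

For Schwarzschild of mass $2\rho$, we have $M=\{r\ge\rho\}$ and $f=1+\rho/r$. Then $A=1$ and $B=\rho/r$, the metric $\bar g$ is a round half cylinder, and $I\equiv4\pi$. All three inequalities in (\ref{three}) are equalities. We will recognize this example as follows.

\begin{lem}
\label{model}
If $f$ is harmonic and $\Sigma$ is totally umbilic, then after a translation $M=\{r\ge\rho\}$ and $f=1+\rho/r$ for some $\rho>0$.
\end{lem}

\begin{proof}
A closed, connected, totally umbilic surface in $\R^3$ is a round sphere, so we may assume $\Sigma=S_\rho$. The harmonic function $F=f-1-\rho/r$ vanishes at infinity and satisfies $\rho F_r+\frac12F=0$ on $S_\rho$. This boundary operator multiplies the term $r^{-\ell-1}Y_\ell$ in the spherical harmonic expansion of $F$ by $-\ell-\frac12\ne0$. Hence $F=0$.
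\end{proof}

Umbilicity is conformally invariant, so the lemma applies whenever $(M,g)$ is isometric to Schwarzschild.

\section{The Level Set Estimate}
\label{level}

We now prove (\ref{key}), with a remainder term that will settle the case of equality. Throughout this section, all derivatives, curvatures, and measures are those of $\bar g$.

\begin{lem}
\label{connected}
Every regular level set $\Sigma_t$ is connected.
\end{lem}

\begin{proof}
Let $t>0$. By the maximum principle, every component of $\{u<t\}$ meets $\Sigma$, and every component of $\{u>t\}$ is unbounded. Since $u\to\infty$ at infinity, it follows that $\R^3\setminus\Sigma_t$ has exactly two components, $\Omega\cup\{u<t\}$ and $\{u>t\}$. But a closed embedded surface with $k$ components divides $\R^3$ into $k+1$ regions.
\end{proof}

For almost every $t\in\R$, we can define the even functions
\[
y(t)=4\pi-I(\vert t\vert),\qquad D(t)=\int_{\Sigma_{\vert t\vert}}\frac{\vert\grad^2u\vert^2}{2w^2}\ge0.
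\]

\begin{prop}
\label{ode}
Every non-negative $\theta\in C^\infty_c(\R)$ satisfies
\begin{equation}
\label{weak}
\int_\R(\theta-\theta'')\,y\,dt\ge\int_\R\theta D\,dt.
\end{equation}
\end{prop}

\begin{proof}
We first derive Stern's identity on the set $\{w>0\}$. Let $\nu=\grad u/w$, and let $h$, $H$, and $K$ be the second fundamental form, mean curvature, and Gauss curvature of the level sets. The tangential part of $\grad^2u$ is $wh$, and $\grad^2u(\nu,\cdot)=dw$. Since $\lap u=0$, it follows that
\[
w_\nu=-wH,\qquad w^2(H^2-\vert h\vert^2)=2\vert\grad w\vert^2-\vert\grad^2u\vert^2.
\]
The Bochner formula and the Gauss equation read
\[
w\lap w=\vert\grad^2u\vert^2-\vert\grad w\vert^2+w^2\ric(\nu,\nu),\qquad 2\ric(\nu,\nu)=R-2K+H^2-\vert h\vert^2.
\]
Combining these with $R=2w^2$ from Proposition \ref{cylinder}, we obtain
\begin{equation}
\label{stern}
\frac{\lap w}{w}=\frac{\vert\grad^2u\vert^2}{2w^2}+w^2-K.
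\end{equation}
By Lemma \ref{connected} and the Gauss-Bonnet theorem, each regular level set therefore satisfies
\begin{equation}
\label{slice}
\int_{\Sigma_t}\frac{\lap w}{w}\ge D(t)+I(t)-4\pi=D(t)-y(t).
\end{equation}
Proposition \ref{cylinder} also gives $w_\nu=-wH\ge0$ on $\Sigma$.

Since $y$ and $D$ are even, it suffices to prove (\ref{weak}) for even $\theta$, so that $\theta'(0)=0$. Then $\theta(u)$ has compact support, its normal derivative vanishes on $\Sigma$, and its Laplacian is $\theta''(u)w^2$. For the smooth function $w_\eps=\sqrt{w^2+\eps}$ with $\eps>0$, Green's identity gives
\[
\int_M\theta''(u)\,w^2w_\eps=\int_M\theta(u)\lap w_\eps+\theta(0)\int_\Sigma\bd_\nu w_\eps\ge\int_M\theta(u)\lap w_\eps.
\]
By the Bochner formula and the bound $\vert\grad w_\eps\vert\le\vert\grad^2u\vert$, we have
\[
\lap w_\eps=\frac{\vert\grad^2u\vert^2-\vert\grad w_\eps\vert^2+\ric(\grad u,\grad u)}{w_\eps}\ge-\vert\ric\vert\,w.
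\]
Thus $\lap w_\eps$ is non-negative on $\{w=0\}$, and it is bounded below on the support of $\theta(u)$ uniformly in $\eps$. Letting $\eps\to0$, Fatou's lemma yields
\[
\int_M\theta''(u)\,w^3\ge\int_{\{w>0\}}\theta(u)\lap w.
\]
By the co-area formula and (\ref{slice}), this implies $\int_0^\infty\theta''I\,dt\ge\int_0^\infty\theta\,(D-y)\,dt$. Since $\int_0^\infty\theta''\,dt=0$, the left side equals $-\int_0^\infty\theta''y\,dt$, and (\ref{weak}) follows.
\end{proof}

\begin{corollary}
\label{I-bound}
Let $\Lambda=\int_0^\infty e^{-s}D(s)\,ds\ge0$. Then
\[
I(t)\le4\pi-\Lambda e^{-t}\qquad\text{for almost every } t>0.
\]
If $\Lambda=0$, then $\Sigma$ is totally geodesic in the metric $\bar g$.
\end{corollary}

\begin{proof}
Let $G(t)=\frac12e^{-\vert t\vert}$, and let $\psi\in C_c^\infty(\R)$ be non-negative. The convolution $\theta=G*\psi$ is non-negative, solves $\theta-\theta''=\psi$, and decays exponentially together with its derivatives. As $y$ is bounded, we may apply (\ref{weak}) to cut-offs of $\theta$ and pass to the limit, using Fatou's lemma on the right. This gives $\int\psi y\ge\int(G*\psi)D=\int\psi\,(G*D)$. Since $\psi$ is arbitrary, for almost every $t>0$ we have
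\[
y(t)\ge\frac12\int_\R e^{-\vert t-s\vert}D(s)\,ds\ge\frac{e^{-t}}2\int_\R e^{-\vert s\vert}D(s)\,ds=\Lambda e^{-t}.
\]
If $\Lambda=0$, then $D$ vanishes almost everywhere. Since $D$ is continuous near the regular value $0$, we get $D(0)=0$, and hence $h=0$ on $\Sigma$.
\end{proof}

\section{Asymptotics at Infinity}
\label{asymptotic}

We return to Euclidean notation. The rate at which $I$ approaches $4\pi$ determines the ratio $a/b$.

\begin{prop}
\label{asy}
We have $\displaystyle\lim_{t\to\infty}e^t\big(4\pi-I(t)\big)=8\pi a/b$.
\end{prop}

\begin{proof}
Moving the origin to the point $p/b$ does not change $a$, $b$, or $I$, and it removes the term $p\cdot x/r^3$ from (\ref{AB-exp}). Then
\[
\grad u=\frac{\grad A}A-\frac{\grad B}B=\frac1r\left(1-\frac ar\right)\bd_r+O(r^{-3}),\qquad AB=\frac br\left(1+\frac ar\right)+O(r^{-3}).
\]
Hence $bw=1-2a/r+O(r^{-2})$. On $\Sigma_t$ we have $e^{-t}=B/A=b/r+O(r^{-2})$, and so
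\[
bw=1-\frac{2a}be^{-t}+O(e^{-2t})
\]
uniformly on $\Sigma_t$. Inserting this into (\ref{flux}) gives $I(t)=4\pi-8\pi(a/b)e^{-t}+O(e^{-2t})$.
\end{proof}

\section{Proof of Main Results}
\label{results}

It remains to assemble the three inequalities (\ref{three}).

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{I-bound} and Proposition \ref{asy} give
\begin{equation}
\label{a-bound}
8\pi a/b\ge\Lambda\ge0.
\end{equation}
Corollary \ref{I-bound} and the co-area formula give
\[
\int_{\{u<T\}}\vert\grad u\vert^3\,dx=\int_0^TI(t)\,dt\le4\pi T
\]
for all $T>0$, so $b\ge\cc(\Omega)$ by Proposition \ref{competitor}. Together with Proposition \ref{mass}, this proves
\begin{equation}
\label{chain}
\m\ge2(a+b)\ge2b\ge2\cc(\Omega).
\end{equation}

Suppose now that $\m=2b$, as must be the case if $\m=2\cc(\Omega)$. Then $a=0$, and $f$ is harmonic by Proposition \ref{mass}. By (\ref{a-bound}) we have $\Lambda=0$. Thus $\Sigma$ is totally geodesic for $\bar g$, and hence totally umbilic for the conformal metric $\euc$. By Lemma \ref{model}, $(M,g)$ is Schwarzschild. Conversely, if $(M,g)$ is Schwarzschild, then it has the form given in Lemma \ref{model}, and $\m=2\rho=2\cc(\Omega)$.
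\end{proof}

\begin{proof}[Proof of Corollary \ref{vpi}]
The harmonic function $1-A+B=(b-a)/r+O(r^{-2})$ equals $1$ on $\Sigma$, so $\cp(\Omega)=b-a$. By (\ref{a-bound}) and (\ref{chain}),
\[
\m\ge2b\ge2\cp(\Omega).
\]
Let $\rho$ be the radius of a ball with the same volume as $\Omega$. The theorem of De Philippis, Marini, and Mukoseeva \cite{DMM} states that $\cp(\Omega)\ge(1+c_0\,\alpha(\Omega)^2)\rho$ for a universal $c_0>0$, and this gives the desired inequality. If $\m=2\rho$, then $\m=2b$, and we have just seen that this forces $(M,g)$ to be Schwarzschild. The converse again follows from Lemma \ref{model}.
\end{proof}

\end{document}
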